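\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bH{\mathbb{H}}
\def\one{\mathbf{1}}
\def\diag{\mathrm{diag}}
\def\wlog{\prec_{w\!\log}}

\begin{document}
\baselineskip=15pt

\title{Araki's log-majorization for stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small
{\bf Abstract.} We prove that, for every real stable polynomial $P$, the Mahler measure of $x\mapsto P(xe^{u_1},\ldots,xe^{u_n})$ is a log-convex function of $u\in\bR^n$. The two variables log-convexity theorem of Bourin and Lee comes from a determinantal case. No determinantal representation is needed here, so the inequalities of Araki, Golden-Thompson and H\"older carry over to hyperbolic polynomials. In particular: {\it the roots of the finite free additive convolution of any number of real-rooted polynomials are majorized by the logarithms of the roots of the multiplicative convolution of their exponentials.} We also give applications to matching polynomials, strongly Rayleigh measures and Lee-Yang zeros.}

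\section{Log-majorization and stability}

Much of the spectral theory of Hermitian matrices uses nothing about the determinant except the location of its zeros. The standard example is Ky Fan's theorem that the sum of the $k$ largest eigenvalues is convex. It holds for every hyperbolic polynomial, by G{\aa}rding \cite{Garding} for $k=1$ and by Bauschke, G\"uler, Lewis and Sendov \cite{BGLS} for all $k$. The Helton-Vinnikov theorem \cite{HV,LPR} later made it possible to transfer any spectral inequality involving just the identity and two further vectors, see \cite{Gurvits}. Such results are now basic tools for the study of zeros of polynomials \cite{BB,LR,GSS}.

The inequalities involving powers and exponentials are of another nature. For $x\in\bR^d$, let $S_k(x)$ be the sum of the $k$ largest entries. We write $x\prec_w y$ if $S_k(x)\le S_k(y)$ for all $k$, and $x\prec y$ if in addition $S_d(x)=S_d(y)$. For nonnegative vectors, $\wlog$ and $\prec_{\log}$ are the same relations with products in place of sums. Functions and products of vectors are taken entrywise, and $\one=(1,\ldots,1)$. The Golden-Thompson inequality, in its majorization form, and Araki's theorem \cite{Araki} state that
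\begin{equation}\label{classical}
\lambda(H+K)\prec\log\lambda(e^He^K),\qquad \lambda(AB)^p\prec_{\log}\lambda(A^pB^p),
\end{equation}
where $\lambda$ lists the eigenvalues, $H,K$ are Hermitian, $A,B$ are positive and $p\ge1$. Bourin and Lee \cite{BL} derived these and many other relations from the joint log-convexity of
\begin{equation}\label{BL}
(p,t)\mapsto\left\|\,|A^{t/p}ZB^{t/p}|^{\alpha p}\right\|
\end{equation}
for any matrix $Z$, any symmetric norm and $\alpha>0$.

There are versions of \eqref{classical} for semisimple Lie groups \cite{Kostant}, Euclidean Jordan algebras \cite{TWK}, positive linear maps \cite{BL,Hiai} and several matrices \cite{SBT}. They all rest on a group or an algebra, and a hyperbolic polynomial comes with neither. The Helton-Vinnikov theorem does not apply directly, since the identity and a curve $\sum_i e^{ta_i}v_i$ with three distinct exponents already span, in general, four dimensions. Nor can one expect matrix models in more variables. Br\"and\'en \cite{Branden} found a stable polynomial with no power admitting a definite determinantal representation, and a hyperbolicity cone which is not spectrahedral was recently constructed in \cite{OpenAI}.

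We show that the inequalities hold nevertheless. Here is a sample. For $\xi,\eta\in\bR^d$ and $a,b\in(0,\infty)^d$, the finite free convolutions $\xi\boxplus\eta$ and $a\boxtimes b$ are the vectors of roots of
$$
\frac1{d!}\sum_{\sigma}\prod_{j=1}^d(x-\xi_j-\eta_{\sigma(j)})
\qquad\text{and}\qquad
\frac1{d!}\sum_{\sigma}\prod_{j=1}^d(x-a_jb_{\sigma(j)}),
$$
where $\sigma$ runs over all permutations. These roots are respectively real and positive, and both operations are associative, see \cite{MSS}.

\begin{prop}\label{prop0} For all $\xi^1,\ldots,\xi^m\in\bR^d$,
$$
\xi^1\boxplus\cdots\boxplus\xi^m\ \prec\ \log\left(e^{\xi^1}\boxtimes\cdots\boxtimes e^{\xi^m}\right).
$$
\end{prop}

For $d=m=2$ this is $\cosh\sqrt{a^2+b^2}\le\cosh a\cosh b$. The number of factors is arbitrary, whereas for three matrices the Golden-Thompson inequality needs a correction \cite{SBT}.

Let $\bH$ be the open upper half-plane. A polynomial $P\in\bR[z_1,\ldots,z_n]$ is {\it real stable} if it has no zero in $\bH^n$. For $a\in(0,\infty)^n$, the polynomial $x\mapsto P(xa)$ is then nonzero and has only real roots. We consider its logarithmic Mahler measure,
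$$
m_P(u)=\frac1{2\pi}\int_0^{2\pi}\log\left|P(e^{i\theta}e^{u_1},\ldots,e^{i\theta}e^{u_n})\right|d\theta,\qquad u=\log a\in\bR^n .
$$
Our main result is the following.

\begin{theorem}\label{th1} For every real stable polynomial $P$, the function $m_P$ is convex on $\bR^n$.
\end{theorem}

To read this as a log-majorization, suppose that $P$ has degree $d$ and $P(0)\neq0$. Write
$$
P(xa)=P(0)\prod_{j=1}^d(1-x\lambda_j(a)),
$$
and let $s(a)=(s_1(a),\ldots,s_d(a))$ list the numbers $|\lambda_j(a)|$ in decreasing order. We put $s_j(a)=0$ for $j>d$. A nonnegative function $f$ is called log-convex if $f((1-\theta)x+\theta y)\le f(x)^{1-\theta}f(y)^\theta$ for $0<\theta<1$. A symmetric norm on $\bR^d$ is a norm invariant under permutations and sign changes.

\begin{theorem}\label{th2} Let $P$ be real stable with $P(0)\ne0$.
\begin{itemize}
\item[{\rm(a)}] For each $k$, the map $u\mapsto\prod_{j=1}^k s_j(e^u)$ is log-convex on $\bR^n$.
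\item[{\rm(b)}] For every symmetric norm and every $\alpha>0$, the map $(p,u)\mapsto\|s(e^{u/p})^{\alpha p}\|$ is jointly log-convex on $(0,\infty)\times\bR^n$.
\end{itemize}
\end{theorem}

If $T$ is Hermitian, then $\det(I-\diag(z)T)$ is real stable. Take $T=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$, $A=\diag(a)$ and $B=\diag(b)$. Then $s(a^{2t},b^{2t})$ consists of the singular values of $A^tZB^t$, each counted twice, and we recover the log-convexity of \eqref{BL}.

Sections 2 and 3 draw the consequences of these two theorems, and Section 4 proves them. The idea is that the dilation field $x\,\partial_x$ is a difference of two parabolic fields on the projective line, and that the relevant second derivative depends linearly on the field. The last section treats entire functions.

\section{Araki type inequalities}

We begin with the general form of Araki's theorem.

\begin{cor}\label{coraraki} Let $P$ be real stable with $P(0)\ne0$ and $s_1(\one)\le1$. Then, for all $a\in(0,\infty)^n$ and $p\ge1$,
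$$
s(a)^p\wlog s(a^p).
$$
\end{cor}

\begin{proof} We may assume $p>1$. Since $\log a=\frac1p\log a^p+(1-\frac1p)\log\one$, Theorem \ref{th2}(a) gives $s(a)\wlog s(a^p)^{1/p}s(\one)^{1-1/p}$. The entries of $s(\one)$ are at most one.
\end{proof}

\subsection{With hyperbolic polynomials}

Let $h$ be a homogeneous polynomial of degree $d$ on a finite dimensional real space $V$, and let $h(e)=1$. It is {\it hyperbolic} with respect to $e$ if $t\mapsto h(te-x)$ has only real roots for each $x\in V$. These roots, in decreasing order, form the vector $\lambda(x)$, and $\Lambda=\{x:\lambda_d(x)>0\}$ is the hyperbolicity cone.

By G{\aa}rding's theorem \cite{Garding}, $\Lambda$ is an open convex cone, and $h$ is hyperbolic with respect to each $f\in\Lambda$, with the same cone. In particular,
\begin{equation}\label{tube}
h(x\pm if)\neq0\qquad(x\in V,\ f\in\Lambda).
\end{equation}
We denote by $\lambda(x:f)$ the decreasing vector of roots of $t\mapsto h(tf-x)$. It is nonnegative if $x\in\overline\Lambda$ and positive if $x\in\Lambda$.

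Call $u_1,\ldots,u_d\in\overline\Lambda$ a {\it frame} if $\sum_ju_j=e$ and $h$ is affine along every line parallel to one of the $u_j$. Fix a frame and any vectors $v_1,\ldots,v_n\in\overline\Lambda$. For positive vectors $a\in\bR^d$ and $b\in\bR^n$, set
$$
\mu(a,b)=\lambda\Big(\sum_ib_iv_i\ :\ \sum_ja_j^{-1}u_j\Big).
$$
For the determinant on Hermitian matrices, a frame is a resolution of the identity into rank one projections. Then $\mu(a,b)=\lambda(AB)$, where $A=\sum_j a_ju_j$ and $B=\sum_i b_iv_i$.

\begin{theorem}\label{thhyp} In this setting, the following statements hold.
\begin{itemize}
\item[{\rm(a)}] For each $k$, the map $(\xi,\eta)\mapsto\prod_{j=1}^k\mu_j(e^\xi,e^\eta)$ is log-convex on $\bR^d\times\bR^n$.
\item[{\rm(b)}] If $e-\sum_iv_i\in\overline\Lambda$ and $p\ge1$, then $\mu(a,b)^p\wlog\mu(a^p,b^p)$.
\item[{\rm(c)}] If $\sum_iv_i=e$, then
$$
\lambda\Big(\sum_j\xi_ju_j+\sum_i\eta_iv_i\Big)\prec_w\log\mu(e^\xi,e^\eta).
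$$
\end{itemize}
\end{theorem}

\begin{proof} The polynomial $h(\sum_jc_ju_j+x)$ is affine in each $c_j$. Its coefficient of $c_1\cdots c_d$ does not depend on $x$, by homogeneity. Taking $x=0$, we see that this coefficient is $1$ and that $h(\sum_jc_ju_j)=c_1\cdots c_d$. Hence
$$
Q(y,z)=y_1\cdots y_d\,h\Big(\sum_jy_j^{-1}u_j-\sum_iz_iv_i\Big)
$$
is a real polynomial with $Q(0,0)=1$. For $(y,z)\in\bH^{d+n}$, the imaginary part of the argument of $h$ lies in $-\Lambda$. So $Q$ is real stable, by \eqref{tube}. Moreover,
$$
Q(xa,xb)=a_1\cdots a_d\,h\Big(\sum_ja_j^{-1}u_j-x^2\sum_ib_iv_i\Big)=\prod_{j=1}^d\big(1-x^2\mu_j(a,b)\big).
$$
Thus, for $Q$, the product of the $2k$ largest numbers $s_j(a,b)$ equals $\prod_{j\le k}\mu_j(a,b)$. Now (a) follows from Theorem \ref{th2}(a). Under the assumption of (b) we have $\mu_1(\one,\one)=\lambda_1(\sum_iv_i)\le1$, and Corollary \ref{coraraki} applies.

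For (c), put $f_t=\sum_je^{-t\xi_j}u_j$ and $w_t=\sum_ie^{t\eta_i}v_i$. The function $G(t)=S_k(\log\lambda(w_t:f_t))$ is convex by (a), and $G(0)=0$. Hence $\lim_{t\downarrow0}G(t)/t\le G(1)$. We have
$$
\lambda(w_t:f_t)=\one+t\,\lambda\big(t^{-1}(w_t-f_t):f_t\big),
$$
while $f_t\to e$ and $t^{-1}(w_t-f_t)\to\sum_j\xi_ju_j+\sum_i\eta_iv_i$ as $t\to0$. By continuity of the roots, the limit of $G(t)/t$ is $S_k$ of the left side of (c).
\end{proof}

For matrices, (b) is the relation $\lambda(A\Phi(B))^p\wlog\lambda(A^p\Phi(B^p))$ of \cite{BL,Hiai}, where $\Phi$ is a sub-unital positive linear map. Statement (c) contains the Golden-Thompson inequality.

\subsection{With finite free convolutions}

\begin{cor}\label{corfree} For each $k$, the map $(\xi,\eta)\mapsto S_k(\log(e^\xi\boxtimes e^\eta))$ is convex on $\bR^d\times\bR^d$. Moreover, $\xi\boxplus\eta\prec\log(e^\xi\boxtimes e^\eta)$.
\end{cor}

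\begin{proof} We use the polynomial
$$
h(y,z)=\frac1{d!}\sum_\sigma\prod_{j=1}^d(y_j+z_{\sigma(j)}),
$$
as in \cite{LR,GSS}. It is multi-affine, and symmetric in $y$ and in $z$. By the Grace-Walsh-Szeg\H{o} coincidence theorem, its value at a point of $\bH^{2d}$ equals $(y_0+z_0)^d$ for some $y_0,z_0\in\bH$, and so is not zero. Hence $h$ is hyperbolic with respect to $(\one,\one)$. Since its coefficients are nonnegative, its cone contains the positive orthant.

Now $h$ is invariant under translation by multiples of $(\one,-\one)$, so we regard it as a polynomial on $V=\bR^{2d}/\bR(\one,-\one)$. Let $e$ be the common class of $(\one,0)$, $(0,\one)$ and $\frac12(\one,\one)$. The first $d$ coordinate vectors give a frame $u_j$, and the last $d$ give vectors $v_i\in\overline\Lambda$ with sum $e$. From the definitions,
$$
\lambda\Big(\sum_j\xi_ju_j+\sum_i\eta_iv_i\Big)=\xi\boxplus\eta,\qquad\mu(a,b)=a\boxtimes b .
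$$
It remains to apply Theorem \ref{thhyp}(a) and (c), and to note that the entries of $\xi\boxplus\eta$ and those of $\log(e^\xi\boxtimes e^\eta)$ both add up to $S_d(\xi)+S_d(\eta)$.
\end{proof}

The next corollary contains Proposition \ref{prop0}, together with an Araki inequality for any number of factors.

\begin{cor}\label{cormany} Let $\xi^1,\ldots,\xi^m\in\bR^d$ and $0<r<t$. Then
$$
\xi^1\boxplus\cdots\boxplus\xi^m\ \prec\ \frac1r\log\big(e^{r\xi^1}\boxtimes\cdots\boxtimes e^{r\xi^m}\big)\ \prec\ \frac1t\log\big(e^{t\xi^1}\boxtimes\cdots\boxtimes e^{t\xi^m}\big).
$$
\end{cor}

\begin{proof} Write $\xi\star\eta=\log(e^\xi\boxtimes e^\eta)$. The function $S_k(\xi\star\eta)$ is convex, is symmetric in the entries of $\xi$, and vanishes at $(0,0)$. If $\xi\prec\xi'$, then $\xi$ is a convex combination of permutations of $\xi'$. Therefore
$$
\xi\prec\xi'\ \Rightarrow\ \xi\star\eta\prec\xi'\star\eta,
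\qquad\text{and}\qquad
(\theta\xi)\star(\theta\eta)\prec\theta(\xi\star\eta)\quad(0<\theta<1).
$$
Put $\Pi_m(t)=(t\xi^1)\star\cdots\star(t\xi^m)$, $\Sigma_m=\xi^1\boxplus\cdots\boxplus\xi^m$ and $\theta=r/t$. By induction on $m$,
$$
\Pi_m(r)=\Pi_{m-1}(r)\star(r\xi^m)\prec(\theta\,\Pi_{m-1}(t))\star(\theta t\xi^m)\prec\theta\,\Pi_m(t),
$$
and, by Corollary \ref{corfree},
$$
r\Sigma_m=(r\Sigma_{m-1})\boxplus(r\xi^m)\prec(r\Sigma_{m-1})\star(r\xi^m)\prec\Pi_m(r). \qedhere
$$
\end{proof}

\section{H\"older type inequalities}

In this section no frame is required. Let $h$ be any hyperbolic polynomial. A linear map $\Phi$ from the Hermitian matrices of some order into $V$ is called positive if it sends positive semidefinite matrices into $\overline\Lambda$. As usual, $A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2}$.

\begin{cor}\label{corholder} Let $0<t<1$. For $v_1,\ldots,v_n\in\overline\Lambda$ and $a,b\in(0,\infty)^n$,
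$$
\lambda\Big(\sum_ia_i^{1-t}b_i^tv_i\Big)\wlog\lambda\Big(\sum_ia_iv_i\Big)^{1-t}\lambda\Big(\sum_ib_iv_i\Big)^{t}.
$$
For a positive map $\Phi$ and positive definite matrices $A,B$,
$$
\lambda(\Phi(A\#_tB))\wlog\lambda(\Phi(A))^{1-t}\lambda(\Phi(B))^t .
$$
\end{cor}

\begin{proof} By continuity we may assume $v_i\in\Lambda$. Then $P(z)=h(e-\sum_iz_iv_i)$ is real stable by \eqref{tube}, and $s(a)=\lambda(\sum_ia_iv_i)$. Theorem \ref{th2}(a) gives the first relation.

For the second one, choose vectors $g_i$ and numbers $b_i>0$ with $A=\sum_ig_ig_i^*$, $B=\sum_ib_ig_ig_i^*$ and $A\#_tB=\sum_ib_i^tg_ig_i^*$, by diagonalizing $A^{-1/2}BA^{-1/2}$. Then take $v_i=\Phi(g_ig_i^*)$ and $a=\one$.
\end{proof}

Two of the $d$ inequalities in the first relation are elementary. The largest eigenvalue is a supremum of linear forms that are nonnegative on $\Lambda$, and $h(\sum_ia_iv_i)$ has nonnegative coefficients. So $k=1$ and $k=d$ reduce to the scalar H\"older inequality. The content of the corollary lies in the intermediate values of $k$.

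Next, consider a graph on $n$ vertices with edge weights $w_{ij}\ge0$. For $a\in(0,\infty)^n$, let $\theta_1(a)\ge\cdots\ge\theta_n(a)$ be the roots of the matching polynomial
$$
\sum_M(-1)^{|M|}x^{n-2|M|}\prod_{ij\in M}w_{ij}a_ia_j ,
$$
where $M$ runs over the matchings.

\begin{cor} For $k\le n/2$, the map $u\mapsto\theta_1(e^u)\cdots\theta_k(e^u)$ is log-convex.
\end{cor}

\begin{proof} The Heilmann-Lieb theorem \cite{HL} says that $\sum_M\prod_{ij\in M}w_{ij}z_iz_j\ne0$ when all $\mathrm{Re}\,z_i>0$. So $P(z)=\sum_M(-1)^{|M|}\prod_{ij\in M}w_{ij}z_iz_j$ is real stable. The roots $\theta_j$ are symmetric about $0$, hence $s_{2j-1}=s_{2j}=\theta_j$ for $j\le n/2$. Apply Theorem \ref{th2}(a) with $2k$ in place of $k$.
\end{proof}

A probability measure $\nu$ on the subsets of $\{1,\ldots,n\}$ is {\it strongly Rayleigh} if $P(z)=\sum_S\nu(S)\prod_{i\in S}z_i$ is real stable \cite{BBL}. For $x>0$, let $C(x)$ be the covariance matrix of the indicator vector of $S$ under the measure proportional to $x^{|S|}\nu(S)$.

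\begin{cor} If $\nu$ is strongly Rayleigh and $x\ge1$, then $x^{-1}C(1)\le C(x)\le x\,C(1)$ in the positive semidefinite order.
\end{cor}

\begin{proof} Let $\kappa(r)=(4\cosh^2(r/2))^{-1}$. This is an even probability density, and $\int(y-r)_+\kappa(r)\,dr=\log(1+e^y)$. For fixed $u$ we can factor $P(xe^u)=cx^l\prod_j(1+c_jx)$ with $c,c_j>0$. Then $m_P(u-r\one)=\log c-lr+\sum_j(\log c_j-r)_+$ by Jensen's formula. It follows that $F(u)=\log P(e^u)$ satisfies
$$
F(u+\rho\one)=\int_{\bR}m_P(u+r\one)\,\kappa(\rho-r)\,dr .
$$
Fix $a\in\bR^n$. The second difference $F(\rho\one+a)+F(\rho\one-a)-2F(\rho\one)$ is thus the integral against $\kappa(\rho-r)$ of a function of $r$ alone, which is nonnegative by Theorem \ref{th1}. Since $|\kappa'|\le\kappa$, the ratio of $\kappa(\rho-r)$ to $\kappa(-r)$ lies between $e^{-|\rho|}$ and $e^{|\rho|}$. Replace $a$ by $\varepsilon a$ and let $\varepsilon\to0$. The result follows because the Hessian of $F$ at $\rho\one$ is $C(e^\rho)$.
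\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

The convexity that we start from is additive. By \cite[Corollary 3.3]{BGLS}, the function $x\mapsto S_k(\lambda(x))$ is convex for every hyperbolic polynomial. We use this in the following form.

\begin{lemma}\label{lem1} Let $Q$ be real stable of degree $D$, and suppose that its homogeneous part of degree $D$ does not vanish at $\one$. Let $a\in\bR^n$. For real $t$, the $D$ roots of $y\mapsto Q(y\one+ta)$ are real. The sum of the $k$ largest is a convex function of $t$, and the sum of the $k$ smallest is concave.
\end{lemma}

\begin{proof} If $y\in\bH$, then $y\one+ta\in\bH^n$. As $Q$ is real, all the roots are real. The form $H(y,t,w)=w^DQ((y\one+ta)/w)$ satisfies $H(1,0,0)\ne0$. It has only real roots in $y$ for real $t$ and real $w\ne0$, hence also for $w=0$ by continuity. So it is hyperbolic with respect to $(1,0,0)$, and the quoted theorem gives the convexity. The sum of all the roots is affine in $t$, which gives the concavity.
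\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem2} Let $P$ be real stable with $P(\one)P(-\one)\neq0$, and let $a\in\bR^n$. Then $f(t)=m_P(ta)$ is smooth near $0$, and $f''(0)\ge0$.
\end{lemma}

\begin{proof} The polynomial $p(x)=P(x\one)$ has only real roots, none of them equal to $\pm1$. So it does not vanish on the unit circle. Hence $f$ is smooth near $0$, and we may differentiate under the integral sign. Define the real rational functions
$$
\beta(x)=\sum_ia_i^2\,\frac{\partial_iP}{P}(x\one),\qquad
\gamma(x)=\sum_{i,j}a_ia_j\,\partial_i\Big(\frac{\partial_jP}{P}\Big)(x\one).
$$
Their poles are among the roots of $p$. For a real polynomial $v$, put
$$
N(v)=\frac1{2\pi i}\oint_{|x|=1}\big(v(x)\gamma(x)+v'(x)\beta(x)\big)\,dx .
$$
This number is real, being a sum of residues at real points, and it is {\it linear} in $v$.

Suppose that $p(x)\ne0$ and that $z(t)$ solves $\dot z_i=a_iv(z_i)$ with $z_i(0)=x$. Then $\dot z_i(0)=a_iv(x)$ and $\ddot z_i(0)=a_i^2v(x)v'(x)$. The chain rule gives
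\begin{equation}\label{chain}
\frac{d^2}{dt^2}\Big|_{t=0}\log P(z(t))=v(x)\big(v(x)\gamma(x)+v'(x)\beta(x)\big).
\end{equation}
Take first $v_0(x)=x$, so that $z_i(t)=xe^{ta_i}$. Integrating \eqref{chain} against $dx/(2\pi ix)$ and taking real parts, we get
\begin{equation}\label{second}
f''(0)=N(v_0).
\end{equation}

Now let $\varepsilon=\pm1$ and $v_\varepsilon(x)=(x-\varepsilon)^2$. We claim that
\begin{equation}\label{claim}
\varepsilon N(v_\varepsilon)\le0 .
\end{equation}
To see this, use the coordinate
$$
y=\frac1{\varepsilon-x},\qquad x=\varepsilon-\frac1y,\qquad dy=\frac{dx}{v_\varepsilon(x)} .
$$
This change of variable preserves $\bH$, and it sends the unit disc onto the half-plane $\varepsilon\,\mathrm{Re}\,y>1/2$. Let $d_i$ be the degree of $P$ in $z_i$, let $D=\sum_id_i$, and set
$$
Q(y_1,\ldots,y_n)=y_1^{d_1}\cdots y_n^{d_n}\,P\Big(\varepsilon-\frac1{y_1},\ldots,\varepsilon-\frac1{y_n}\Big).
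$$
Then $Q$ is real stable of degree $D$, and its part of degree $D$ is $P(\varepsilon\one)\,y_1^{d_1}\cdots y_n^{d_n}$. Thus Lemma \ref{lem1} applies to $q(y,t)=Q(y\one+ta)$.

Choose $r<1$ such that all the roots of $p$ in the unit disc lie in $|x|<r$, and let $\Gamma$ be the image of the circle $|x|=r$. It is a positively oriented circle in the half-plane $\varepsilon\,\mathrm{Re}\,y>1/2$. Since $q(y,0)=y^Dp(\varepsilon-1/y)$, the circle $\Gamma$ encloses exactly those roots of $q(\cdot,0)$ with $\varepsilon y>1/2$, say $k$ of them. All the other roots satisfy $\varepsilon y<1/2$. Consequently, for small real $t$,
$$
\sigma(t)=\frac1{2\pi i}\oint_\Gamma y\,\frac{\partial_yq}{q}(y,t)\,dy
$$
is the sum of the $k$ largest roots of $q(\cdot,t)$ if $\varepsilon=1$, and of the $k$ smallest if $\varepsilon=-1$. By Lemma \ref{lem1}, $\varepsilon\sigma''(0)\ge0$.

Let $g(y)=\partial_t^2\log q(y,t)|_{t=0}$, a rational function of $y$. An integration by parts gives
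$$
\sigma''(0)=\frac1{2\pi i}\oint_\Gamma y\,g'(y)\,dy=-\frac1{2\pi i}\oint_\Gamma g(y)\,dy .
$$
We have $q(y,t)=\prod_i(y+ta_i)^{d_i}\,P(z(t))$, where $z_i(t)=\varepsilon-(y+ta_i)^{-1}$. These functions solve $\dot z_i=a_iv_\varepsilon(z_i)$ with $z_i(0)=x$. So, by \eqref{chain},
$$
g(y)=v_\varepsilon(x)\big(v_\varepsilon(x)\gamma(x)+v_\varepsilon'(x)\beta(x)\big)-\frac1{y^2}\sum_id_ia_i^2 .
$$
The last term integrates to zero. In the first term we substitute $dy=dx/v_\varepsilon(x)$ and move the contour from $|x|=r$ to $|x|=1$, crossing no pole. We obtain $\sigma''(0)=-N(v_\varepsilon)$, and \eqref{claim} follows.

Finally, $4x=(x+1)^2-(x-1)^2$, that is, $4v_0=v_{-1}-v_1$. By \eqref{second}, \eqref{claim} and the linearity of $N$,
$$
4f''(0)=N(v_{-1})-N(v_1)\ge0 . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}] The Mahler measure is continuous on nonzero polynomials of bounded degree. Indeed, it is multiplicative, it equals $\max(|b|,|c|)$ on $bx+c$, and the roots vary continuously on the Riemann sphere. So $m_P$ is finite and continuous.

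Fix $u,a\in\bR^n$, and put $p_t(x)=P(xe^{u+ta})$ and $f(t)=m_P(u+ta)$. We must show that $f$ is convex. Replacing $u$ by $u+r\one$ dilates the roots of $p_0$, so that $p_0(1)p_0(-1)\ne0$ for all but finitely many $r$. By continuity of $m_P$, we may therefore assume $p_0(1)p_0(-1)\neq0$. The real analytic function $t\mapsto p_t(1)p_t(-1)$ then has a zero set $E$ with no accumulation point in $\bR$.

If $t\notin E$, we apply Lemma \ref{lem2} to the real stable polynomial $z\mapsto P(e^{u+ta}z)$ and get $f''(t)\ge0$. So $f$ is convex on the closure of each component of $\bR\setminus E$.

Let $t_0\in E$. By the Weierstrass preparation theorem, for $t$ near $t_0$ we can write $p_t=q_tR_t$, where both factors are polynomials with coefficients analytic in $t$, the factor $R_t$ has no root on the unit circle, and $q_t$ is monic with all its roots near $\pm1$. The roots of $q_t$ are real for real $t$. By Rellich's theorem \cite{Rellich} they can thus be labelled as real analytic functions $x_1(t),\ldots,x_l(t)$. (A Puiseux series which is real on both sides of $t_0$ has only integer powers.) Near $t_0$, Jensen's formula gives
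$$
f(t)=\phi(t)+\sum_{j=1}^l\max\{0,\log|x_j(t)|\}
$$
with $\phi$ smooth. Each summand is a maximum of two smooth functions, so its left derivative at $t_0$ does not exceed its right derivative. The same then holds for $f$. Hence $f$ is convex on $\bR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}] By Jensen's formula,
$$
m_P(u+r\one)=\log|P(0)|+\sum_j\big(r+\log s_j(e^u)\big)_+ .
$$
Therefore
$$
\log|P(0)|+\sum_{j=1}^k\log s_j(e^u)=\inf_{r\in\bR}\{m_P(u+r\one)-kr\}.
$$
Indeed, the infimum is attained at $r=-\log s_k(e^u)$ if $s_k(e^u)>0$, and it is $-\infty$ otherwise. The expression in braces is jointly convex in $(u,r)$ by Theorem \ref{th1}, so its infimum over $r$ is convex in $u$. This proves (a).

For (b) we follow the perspective argument of Bourin and Lee \cite{BL}. Let $(p,u)=(1-\theta)(p_0,u^0)+\theta(p_1,u^1)$. Then $u/p$ is the convex combination of $u^0/p_0$ and $u^1/p_1$ with weights $(1-\theta)p_0/p$ and $\theta p_1/p$. By (a),
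$$
s(e^{u/p})^{\alpha p}\wlog\big(s(e^{u^0/p_0})^{\alpha p_0}\big)^{1-\theta}\big(s(e^{u^1/p_1})^{\alpha p_1}\big)^{\theta}.
$$
Symmetric norms are monotone for $\wlog$, and they satisfy $\|x^{1-\theta}y^\theta\|\le\|x\|^{1-\theta}\|y\|^\theta$ for nonnegative vectors \cite[Chapters II and IV]{Bhatia}. This gives (b).
\end{proof}

For determinants, the above argument deduces Araki's theorem from that of Ky Fan, using neither antisymmetric tensors nor products of matrices.

It is not enough to assume that the restrictions of $P$ to lines through the origin are real-rooted. The polynomial $1-z_1^2+z_1z_2-z_2^2$ has this property, but
$$
2\log s_1(e^t,e^{-t})=\log(2\cosh2t-1)
$$
is not convex. Its derivative equals $4/\sqrt3$ when $t>0$ and $\cosh2t=2$, and tends to $2$ at infinity.

\section{Entire functions}

Theorem \ref{th2}(a) does not involve the degree, so it passes to limits. Let $F$ be an entire function on $\bC^n$ with $F(0)\neq0$. For $a\in(0,\infty)^n$, let $s_1(a)\ge s_2(a)\ge\cdots$ be the reciprocals of the moduli of the zeros of $x\mapsto F(xa)$, counted with multiplicity. We complete the list with zeros if it is finite.

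\begin{theorem}\label{thentire} If $F$ is a locally uniform limit of real stable polynomials, then $u\mapsto\prod_{j=1}^ks_j(e^u)$ is log-convex for each $k$.
\end{theorem}

\begin{proof} Let $P_N\to F$. Then $P_N(0)\neq0$ for large $N$. By Hurwitz's theorem, for fixed $a$ and $j$, the number $s_j(a)$ attached to $P_N$ converges to the one attached to $F$. Now apply Theorem \ref{th2}(a).
\end{proof}

Consider a ferromagnetic Ising model on $n$ sites, with couplings $J_{jk}\ge0$ and partition function
$$
Z(z)=\sum_{\sigma\in\{\pm1\}^n}w(\sigma)\,e^{\sum_jz_j\sigma_j},\qquad w(\sigma)=e^{\sum_{j<k}J_{jk}\sigma_j\sigma_k}.
$$
The Lee-Yang theorem \cite{LY} states that $\sum_\sigma w(\sigma)\prod_{j:\sigma_j=1}\zeta_j\neq0$ when all $|\zeta_j|<1$. For a field profile $a\in(0,\infty)^n$, the zeros of $x\mapsto Z(ixa)$ are therefore real. Write them as $\pm x_j(a)$, with $0<x_1(a)\le x_2(a)\le\cdots$.

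\begin{cor} For each $k$, the function $u\mapsto\sum_{j=1}^k\log x_j(e^u)$ is concave on $\bR^n$. If the couplings are invariant under a transitive group of permutations of the sites, then, among all profiles with $a_1\cdots a_n=1$, the uniform one maximizes $x_1(a)\cdots x_k(a)$.
\end{cor}

\begin{proof} The polynomials
$$
P_N(z)=\sum_\sigma w(\sigma)\prod_j(1+i\sigma_jz_j/N)^N
$$
are real, because $w(-\sigma)=w(\sigma)$, and they converge locally uniformly to $Z(iz)$. For $z\in\bH^n$, divide by $\prod_j(1-iz_j/N)^N$ and apply the Lee-Yang theorem with
$$
\zeta_j=\Big(\frac{1+iz_j/N}{1-iz_j/N}\Big)^N .
$$
This shows that $P_N$ is real stable. Since $s_{2j-1}=s_{2j}=1/x_j$, Theorem \ref{thentire} gives the concavity. For the last assertion, note that the average of $\log a$ over the group is $0$.
\end{proof}

We end with a question that we have not been able to answer. The theorem of \cite{BL} on normal matrices suggests allowing complex scalings. If $P$ is real stable and $z\in\bC^n$, is the Mahler measure of $x\mapsto P(xz)$ at most that of $x\mapsto P(x|z|)$? For $P(z)=\det(I-\diag(z)T)$ with $T$ Hermitian, this follows from Weyl's majorant theorem. Our method does not reach it, since Lemma \ref{lem1} concerns real points only.

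\end{document}
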